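\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\D}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The spherical Sherrington--Kirkpatrick model at complex temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the partition function $Z_N(\beta)$ of the spherical Sherrington--Kirkpatrick model as an entire function of the inverse temperature. We compute the limit of $N^{-1}\log|Z_N(\beta)|$ for every complex $\beta$. The zeros of $Z_N$, counted with weight $1/N$, spread with constant density $1/2\pi$ over the part of the strip $|\re\beta|<1$ outside the unit disc. This holds down to the scale $N^{-1/2+\epsilon}$, while compact subsets of the other two phases contain no zeros with probability tending to one. This establishes, for the two-spin model, the picture predicted by Obuchi and Takahashi with the replica method. More generally, for a class of random matrices with other limiting spectra, we obtain a max-min formula for the rank 1 spherical integral at every complex argument. Our starting point is the contour integral formula that Mo used for the real Wishart spiked model. Where there is no saddle point, we obtain a lower bound by merging two branch points of the integrand into a pole.
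\end{abstract}

\section{Introduction}
Let $W$ be an $N\times N$ real symmetric random matrix with eigenvalues $\lambda_1\geq\ldots\geq\lambda_N$, and let $\D u$ be the uniform probability measure on the unit sphere of $\R^N$. We consider the entire function
\begin{equation}\label{eq:Z}
Z_N(\beta)=\int_{S^{N-1}}e^{\frac{N\beta}{2}u^TWu}\D u,\qquad \beta\in\C.
\end{equation}
When $W$ belongs to the Gaussian orthogonal ensemble (GOE), scaled so that its spectrum fills $[-2,2]$, this is the partition function of the spherical Sherrington--Kirkpatrick model \cite{KTJ}. It is also the rank 1 case of the integral over $O(N)$ that appears in the eigenvalue density of real spiked models \cite{Mo}.

For real $\beta$ the model is well understood. The limiting free energy, with its phase transition at $\beta=1$, was found in \cite{KTJ}, and the limit for a general spectrum was obtained by Guionnet and Ma\"ida \cite{GM}. The fluctuations on both sides of the transition were determined by Baik and Lee \cite{BL}. For recent work at the critical temperature, see \cite{DH} and the references there.

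In the approach of Yang, Lee and Fisher \cite{YL,Fi}, a phase transition is produced by complex zeros of the partition function that approach the real axis. For disordered systems, cancellations can create new phases off the real axis in which the zeros fill an area. This was discovered by Derrida \cite{De} for the random energy model and proved by Kabluchko and Klimovsky \cite{KK}. Complex phase diagrams have also been obtained for branching and log-correlated energies \cite{HK,LRV}. For spherical spin glasses, Obuchi and Takahashi \cite{OT} used the replica method to predict a phase with a positive density of zeros near the imaginary axis, away from the origin. They also predicted that for pure $p$-spin interactions the density vanishes in the spin glass phase.

As far as we know, the rigorous results on (\ref{eq:Z}) at non-real $\beta$ concern only the high temperature phase. A small neighborhood of the origin was treated in \cite{GM}. Zero-free discs for Gaussian spin glasses in the second moment regime, which here is $|\beta|<1$, were obtained in \cite{BHLLR}. The goal of this paper is to find the free energy and the distribution of the zeros in the whole plane.

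We call $W$ a Wigner matrix if the variables $\sqrt{N}W_{ij}$, $i\leq j$, are independent and centered, with variance $1+\delta_{ij}$ and uniformly subexponential tails. We call it smooth if these variables have densities whose total variation is bounded by a fixed power of $N$. The GOE is smooth. Let $\beta_1,\beta_2,\ldots$ be the zeros of $Z_N$, listed with multiplicity, and let
\begin{equation*}
\mathcal{F}=\{\beta\in\C:\ |\beta|>1,\ |\re\beta|<1\}.
\end{equation*}
\begin{theorem}\label{thm:main1}
Let $W$ be a smooth Wigner matrix. For every $\beta\in\C$, $N^{-1}\log|Z_N(\beta)|$ converges in probability to
\begin{equation}\label{eq:Phi}
\Phi(\beta)=\begin{cases}
\frac{1}{4}\re(\beta^2),&|\beta|\leq 1,\\[2pt]
\frac{1}{2}(\re\beta)^2-\frac{1}{4}-\frac{1}{2}\log|\beta|,&\beta\in\mathcal{F},\\[2pt]
|\re\beta|-\frac{3}{4}-\frac{1}{2}\log|\beta|,&|\re\beta|\geq 1.
\end{cases}
\end{equation}
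For every continuous function $\varphi$ with compact support,
\begin{equation*}
\frac{1}{N}\sum_k\varphi(\beta_k)\longrightarrow\frac{1}{2\pi}\int_{\mathcal{F}}\varphi(\beta)\D^2\beta\quad\text{in probability.}
\end{equation*}
\end{theorem}
The region $\mathcal{F}$ reaches the real axis only at the critical points $\pm1$, where it has cusps. Inside each phase we can be more precise.
\begin{theorem}\label{thm:main2}
Let $W$ be a Wigner matrix.
\begin{enumerate}
\item Suppose that $W$ is smooth, and let $\epsilon,q>0$. For large $N$, uniformly for $\beta$ in compact subsets of $\mathcal{F}$,
\begin{equation}\label{eq:sharp}
\mathbb{P}\left(\big|\log|Z_N(\beta)|-N\Phi(\beta)\big|>N^{\epsilon}\right)\leq N^{-q}.
\end{equation}
If $\beta_0\in\mathcal{F}$, $0<\sigma<\frac12$ and $\varphi\in C_c^2(\C)$, then for large $N$, with probability at least $1-N^{-q}$,
\begin{equation}\label{eq:local}
\left|\sum_k\varphi\left(N^{\sigma}(\beta_k-\beta_0)\right)-\frac{N^{1-2\sigma}}{2\pi}\int_{\C}\varphi\,\D^2\beta\right|\leq N^{\epsilon}.
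\end{equation}
\item With no smoothness assumption, a compact subset of $\{|\beta|<1\}\cup\{|\re\beta|>1\}$ contains no zero of $Z_N$ with probability tending to one.
\end{enumerate}
\end{theorem}
The range $\sigma<\frac12$ is optimal, as $N^{-1/2}$ is the mean distance between zeros.

Let us describe the method. The key idea is taken from Mo \cite{Mo}: the integral over the sphere is a single contour integral in which the eigenvalues enter as a product,
\begin{equation}\label{eq:intro}
Z_N(\beta)=\frac{C_N}{2\pi i}\int_{\Gamma}e^{\frac{Nt}{2}}\prod_{j=1}^N(t-\beta\lambda_j)^{-\frac12}\D t.
\end{equation}
Formulae of this type also appear in \cite{KTJ,Wang,OMH}, and they are the basis of \cite{BL}. For $|\beta|<1$ the integral is dominated by a saddle point, and for $|\re\beta|>1$ by an extreme eigenvalue. For $\beta\in\mathcal{F}$ the best contour is pressed against the bulk of the spectrum, where the integrand oscillates rapidly. An upper bound is easy to find there, and the difficulty is to rule out cancellations.

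To do this we use the fact that (\ref{eq:intro}) remains true when the eigenvalues are complex. If we move two eigenvalues to a common complex point just beyond the contour, their square roots combine into a simple pole, and its residue dominates the integral. Hence $Z_N$, as an analytic function of these two eigenvalues, comes close to its upper bound at one point. Cartan's lemma then shows that it does so for almost all nearby real positions of the two eigenvalues.

This argument does not depend on the semicircle law. Let $\mu$ be a compactly supported probability measure on $\R$, and for $\lambda\in\R^N$ set
\begin{gather*}
G(z)=\int\frac{\D\mu(x)}{z-x},\qquad V(z)=\int\log|z-x|\D\mu(x),\\
D(\lambda)=\sup_{x\in\R}\big|\#\{j:\lambda_j\leq x\}-N\mu((-\infty,x])\big|.
\end{gather*}
We make the following assumptions, in which $0<c_0<1$ and $C_0>0$ are constants.
\begin{itemize}
\item[(A)] Near each $x\in\R$, the restriction of $G$ to the upper half plane is a convergent power series in $(z-x)^{1/2}$.
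\item[(B)] With probability tending to one, $D(\lambda)\leq N^{1-c_0}$ and every eigenvalue is within $N^{-c_0}$ of $\supp\mu$.
\item[(C)] The matrix $W$ has a density on the space of symmetric matrices whose total variation is at most $N^{C_0}$.
\end{itemize}
Assumption (A) holds for the semicircle law and for Marchenko--Pastur laws supported away from $0$. It implies that $\|G\|=\sup_{z\notin\R}|G(z)|$ is finite.
\begin{theorem}\label{thm:main3}
Assume (A), (B) and (C). Put $\Phi_{\mu}(0)=0$ and, for $\beta\neq0$,
\begin{equation}\label{eq:maxmin}
\Phi_{\mu}(\beta)=\frac12\left(\sup_{\gamma}\inf_{z\in\gamma}\big(\re(\beta z)-V(z)\big)-\log|\beta|-1\right),
\end{equation}
where $\gamma$ runs over all paths from $\supp\mu$ to infinity. For every $\beta\in\C$ there is $c>0$ such that
\begin{equation*}
\mathbb{P}\left(\big|\log|Z_N(\beta)|-N\Phi_{\mu}(\beta)\big|\leq N^{1-c}\right)\longrightarrow1.
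\end{equation*}
The measures $N^{-1}\sum_k\delta_{\beta_k}$ converge vaguely in probability to $\frac{1}{2\pi}\Delta\Phi_{\mu}$. If $|\beta|\geq\|G\|$, then
\begin{equation}\label{eq:legendre}
\Phi_{\mu}(\beta)=\frac12\left(\max_{x\in\supp\mu}\big(x\re\beta-V(x)\big)-\log|\beta|-1\right).
\end{equation}
\end{theorem}
For real $\beta$, (\ref{eq:maxmin}) reduces to the limit found in \cite{GM}. By (\ref{eq:legendre}), the limiting distribution of zeros outside a disc depends on $\re\beta$ only, through the Legendre transform of the logarithmic potential.
\begin{remark}
Smoothness is used only for the lower bound on $|Z_N|$. Any Wigner matrix becomes smooth if we add $N^{-C}$ times an independent GOE matrix and normalize the variance, for any fixed $C$. We do not prove Theorem \ref{thm:main1} for discrete entries without such a perturbation.
\end{remark}
\begin{remark}
The use of Cartan's lemma to turn one large value of an analytic function into a probabilistic lower bound is familiar from the theory of Schr\"odinger operators \cite{GS}. The passage from $\log|Z_N|$ to the zeros is standard, see \cite{KK,TV}. The second part of Theorem \ref{thm:main2} adapts the steepest descent analysis of \cite{BL} to complex $\beta$, and for the GOE in the unit disc it overlaps with \cite{BHLLR}.
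\end{remark}
Throughout the paper $N$ is large, $C$ denotes constants independent of $N$, and $B(t,r)$ is the closed disc with center $t$ and radius $r$.

\section{An integral formula for the partition function}
In this section we derive (\ref{eq:intro}) for complex eigenvalues, by a series expansion as in the appendix of \cite{Mo}. For $a\in\C^N$ let
\begin{equation*}
I(a)=\int_{S^{N-1}}\exp\Big(\frac{N}{2}\sum_{j=1}^Na_ju_j^2\Big)\D u.
\end{equation*}
This is a symmetric entire function of $a$, and $Z_N(\beta)=I(\beta\lambda)$.

Put $n=N/2$ and write $\prod_j(1-a_jx)^{-1/2}=\sum_ke_kx^k$. For small $x$ this product is the expectation of $\exp(\frac{x}{2}\sum_ja_jg_j^2)$, where $g$ is a standard Gaussian vector. The variable $|g|^2/2$ has the Gamma law of shape $n$ and is independent of $g/|g|$. Comparing coefficients, we obtain
\begin{equation*}
I(a)=\sum_{k=0}^{\infty}\frac{\Gamma(n)n^ke_k}{\Gamma(n+k)}.
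\end{equation*}
Let $R'>\max_j|a_j|$. Let $\Gamma$ be the contour that comes from $-\infty$ below the negative axis, goes counter-clockwise around the circle $|t|=R'$, and returns to $-\infty$ above the axis. Hankel's formula states that
\begin{equation}\label{eq:hankel}
\frac{1}{2\pi i}\int_{\Gamma}e^{xt}t^{-\nu}\D t=\frac{x^{\nu-1}}{\Gamma(\nu)},\qquad x>0.
\end{equation}
Using it with $x=n$ and $\nu=n+k$, and summing over $k$, we arrive at the following.
\begin{proposition}\label{pro:contour}
For all $a\in\C^N$,
\begin{equation}\label{eq:contour}
I(a)=\frac{C_N}{2\pi i}\int_{\Gamma}e^{\frac{Nt}{2}}\prod_{j=1}^N(t-a_j)^{-\frac12}\D t.
\end{equation}
Here the product means $t^{-N/2}\prod_j(1-a_j/t)^{-1/2}$ with principal branches, and
\begin{equation*}
C_N=\Gamma(n)n^{1-n}=\sqrt{\pi N}e^{-N/2}(1+o(1)).
\end{equation*}
\end{proposition}

\section{Level sets of the phase function}\label{se:level}
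We now assume (A) and fix $\beta\neq0$. Let $S=\beta\supp\mu$. The size of the integrand in (\ref{eq:intro}) is governed by
\begin{equation*}
h(t)=\re t-\int\log|t-\beta x|\D\mu(x)=\re t-V(t/\beta)-\log|\beta|.
\end{equation*}
This function is superharmonic on $\C$ and harmonic off $S$. As $G$ is bounded, $\mu$ has a bounded density and $V$ is Lipschitz with constant $\|G\|$. Hence $h$ is Lipschitz with constant $L=1+\|G\|/|\beta|$, and
\begin{equation}\label{eq:ascent}
h(t+y)-h(t)\geq\left(1-\|G\|/|\beta|\right)y,\qquad y\geq0.
\end{equation}

Let $c\in\R$. If $|t|\geq R_0$ with $R_0$ large, then $h(t)\geq c$ forces $\re t>0$, and $h$ increases strictly along the ray $t+[0,\infty)$. Any two such rays can be joined, far to the right, within $\{h>c\}$. Therefore $\{h>c\}$ has exactly one unbounded component $\Omega_c$, and $\Omega_c$ contains every point with $|t|\geq R_0$ and $h(t)>c$. One $R_0$ serves for all $c$ above a given bound.

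By the minimum principle, the interior of a Jordan curve in $\Omega_c$ lies in $\Omega_c$, so $\Omega_c$ is simply connected. By the maximum principle, every bounded component of $\{h>c\}$ meets $S$. Now set
\begin{equation*}
U=\sup\{c:\ \Omega_c\cap S\neq\emptyset\},\qquad\Omega=\Omega_U.
\end{equation*}
Then $U$ is the supremum of $\inf_{\gamma}h$ over paths $\gamma$ from $S$ to infinity, so that
\begin{equation*}
\Phi_{\mu}(\beta)=\tfrac12(U-1).
\end{equation*}
We have $U\leq\max_Sh$. If $|\beta|\geq\|G\|$, then (\ref{eq:ascent}) gives equality, and this proves (\ref{eq:legendre}).

Each point of $\Omega$ lies in $\Omega_c$ for some $c>U$, so $\Omega$ does not meet $S$. It follows that $\Omega$ contains no bounded component of $\{h>c\}$, and hence
\begin{equation}\label{eq:nested}
\Omega_c=\{t\in\Omega:\ h(t)>c\},\qquad c\geq U.
\end{equation}
The next lemma describes the two ways in which $\Omega$ can be obstructed.
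\begin{lemma}\label{le:cases}
At least one of the following holds.
\begin{enumerate}
\item There are $t_1\in S$ with $h(t_1)=U$ and $m\geq1$ such that, for all small $\kappa>0$, some $w\in\Omega$ satisfies $h(w)=U+2\kappa$ and $|w-t_1|\leq C\kappa^{1/m}$.
\item Near some point of $\p\Omega\setminus S$ there is a conformal coordinate $s$, $|s|<3\rho$, in which $h=U+\re s^k$ with $k\geq2$, and in which $\Omega$ is the sector $|\arg s|<\pi/(2k)$. The disc $|s+\rho|\leq\rho/2$ lies in a component of $\C\setminus\overline{\Omega}$ that contains a point $t_1\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $\p\Omega$ contains a point of $S$ or a critical point of $h$. For each $l\geq1$ there is a path in $B(0,R_0)$ from $S$ to the circle $|t|=R_0$ on which $h>U-1/l$. A subsequential Hausdorff limit of these paths is a connected subset of $\{h\geq U\}$ that meets both $S$ and the circle. Its points on the circle belong to $\overline{\Omega}$. If every point of $\p\Omega$ were a regular point of $h$ outside $S$, then $\overline{\Omega}$ would be open and closed in $\{h\geq U\}$ and disjoint from $S$. This is a contradiction.

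Suppose that $t_1=\beta x_1\in\p\Omega\cap S$. Then $h(t_1)=U$, and $\beta^{-1}\Omega$ accumulates at $x_1$ from one of the open half planes, say the upper one. Write $t=\beta(x_1+s^2)$ with $s$ in the open first quadrant. By (A), $h$ extends to a real analytic function of $s$ near $0$. The part of a small quarter disc on which $h>U$ is semianalytic, so it has finitely many components and each of them is semianalytic \cite{Lo,BM}. One of them corresponds to a subset of $\Omega$ and has $0$ in its closure. By the curve selection lemma, there is a real analytic arc $s(\tau)$ with $s(0)=0$ that lies in this component for small $\tau>0$. On this arc $h-U$ is analytic and positive for $\tau>0$, so it is bounded below by a multiple of a power of $\tau$. This gives the first case.

Suppose instead that $t_*\in\p\Omega\setminus S$ is a critical point. In a suitable coordinate, $h=U+\re s^k$ with $k\geq2$, and $\{h>U\}$ consists locally of $k$ sectors. We may assume that the sector $|\arg s|<\pi/(2k)$ lies in $\Omega$. No two sectors lie in the same component of $\{h>U\}$. Indeed, otherwise there would be a Jordan curve through $t_*$ on which $h\geq U$ and which encloses points with $h<U$, contrary to the minimum principle. Hence any other sector lies in a bounded component, which contains a point $t_1\in S$. The set $\{0<|s|<3\rho,\ |\arg s|>\pi/(2k)\}$ is connected, avoids $\overline{\Omega}$ and meets this component. This gives the second case.
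\end{proof}

\section{Estimates of the contour integral}
In this section the eigenvalues are deterministic and are not assumed to be ordered. We single out two of them, labelled $1$ and $2$, and replace them by complex variables:
\begin{equation}\label{eq:f}
f(w_1,w_2)=I(w_1,w_2,\beta\lambda_3,\ldots,\beta\lambda_N).
\end{equation}
Let $R$ be fixed and so large that $B(0,R)$ contains $S$ and all the points $\beta\lambda_j$.
\begin{proposition}\label{pro:est}
There is a constant $C$ such that the following holds with $K=C(D(\lambda)+1)\log N$. Let $U\leq c\leq U+1$, and suppose that no point $\beta\lambda_j$ lies in $\Omega_c$.
\begin{enumerate}
\item If $w_1,w_2\in B(0,R)\setminus\Omega_c$, then $\log|f(w_1,w_2)|\leq\frac{N}{2}(c-1)+K$.
\item If $w\in B(0,R)\cap\Omega$ and $h(w)\geq c+K/N$, then $\log|f(w,w)|\geq\frac{N}{2}(c-1)$.
\end{enumerate}
The constant is uniform for $\beta$ in compact subsets of $\C\setminus\{0\}$.
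\end{proposition}
\begin{proof}
We use (\ref{eq:contour}) with a fixed radius $R'\geq\max(R_0,R+1,|U|)$. The integrand is
\begin{equation*}
F(t)=A(t)(t-w_1)^{-\frac12}(t-w_2)^{-\frac12},\qquad A(t)=e^{\frac{Nt}{2}}\prod_{j=3}^N(t-\beta\lambda_j)^{-\frac12}.
\end{equation*}
Let $T$ be the union of the circle $|t|=R'$ and the set $\{t\in\Omega_c\cap B(0,R'):h(t)\geq c+1/N\}$. Since $h=c$ on $\p\Omega_c$, every point of $T$ is at distance at least $1/(LN)$ from $B(0,R)\setminus\Omega_c$. For $t\in T$, the function
\begin{equation*}
x\mapsto\max\big(\log|t-\beta x|,-\log(LN)\big)
\end{equation*}
therefore agrees with $\log|t-\beta x|$ on $\supp\mu$ and at all the $\lambda_j$. Its total variation on $|x|\leq R/|\beta|$ is $O(\log N)$. We integrate it by parts against $\sum_j\delta_{\lambda_j}-N\mu$ and then remove the terms $j=1,2$. This gives
\begin{equation}\label{eq:A}
\Big|\log|A(t)|-\frac{N}{2}h(t)\Big|\leq K_0,\qquad t\in T,
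\end{equation}
where $K_0=O((D(\lambda)+1)\log N)$.

Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi=\psi(N(h-c))$ on $\Omega_c$ and $\chi=0$ elsewhere. This function is smooth, $|\nabla\chi|\leq CN$, and $c+1/N\leq h\leq c+2/N$ on the support of $\nabla\chi$.

Let $w_1,w_2$ be as in the first statement. On the two rays of $\Gamma$ we have $|F(t)|\leq e^{Nt/2}$, so they contribute at most $e^{Nc/2}$. At points of the circle where $\chi\neq1$ we have $h\leq c+2/N$, so the integral of $(1-\chi)F$ over the circle is $O(e^{Nc/2+K_0})$.

It remains to treat $\chi F$. The domain $\Omega_c$ is simply connected and contains no branch point, so $F$ continues from the far right to a holomorphic function on $\Omega_c$. This continuation agrees with the branch in (\ref{eq:contour}) on the part of the circle inside $\Omega_c$, as we see by following horizontal rays. By Stokes' formula,
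\begin{equation}\label{eq:stokes}
\frac{1}{2\pi i}\oint_{|t|=R'}\chi F\,\D t=\frac{1}{\pi}\int_{B(0,R')}F\,\frac{\p\chi}{\p\bar{t}}\,\D^2t.
\end{equation}
By (\ref{eq:A}), the right hand side is $O(N^2e^{Nc/2+K_0})$. This proves the first statement.

In the second statement, $F(t)=A(t)/(t-w)$ is meromorphic in $\Omega_c$. We may assume that $K\geq3$. Then $w\in T$ by (\ref{eq:nested}), $\chi=1$ near $w$, and $w$ is at distance at least $1/(LN)$ from the support of $\nabla\chi$. The same estimates apply, except that the residue $A(w)$ must be added to the right hand side of (\ref{eq:stokes}). Thus
\begin{equation*}
f(w,w)=C_N\left(A(w)+O(N^2e^{Nc/2+K_0})\right),\qquad|A(w)|\geq e^{Nc/2+K/2-K_0}.
\end{equation*}
If the constant in $K$ is large enough, the residue dominates and the statement follows.
\end{proof}

To return from complex to real eigenvalues we use Cartan's estimate in the following form \cite[Lecture 11]{Le}. Let $g$ be analytic on $B(w,2er)$, with $\log|g|\leq M$ there and $\log|g(w)|\geq M-E$. Then, for $0<\vartheta<1$,
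\begin{equation}\label{eq:cartan}
\log|g|\geq M-CE\log(2/\vartheta)
\end{equation}
on $B(w,r)$ outside a union of discs whose radii add up to at most $\vartheta r$. The constant $C$ is absolute.
\begin{lemma}\label{le:cartan}
Let $f$ be entire on $\C^2$. Suppose that $\log|f|\leq M$ on $B(t_1,12\eta)^2$, and that $\log|f(w,w)|\geq M-E$ for some $w\in B(t_1,\eta)$. Let $y_1,y_2$ be independent and uniformly distributed on two segments of length $\ell$ in $B(t_1,\eta)$. Then, with probability at least $1-8\vartheta\eta/\ell$,
\begin{equation*}
\log|f(y_1,y_2)|\geq M-CE\log^2(2/\vartheta).
\end{equation*}
\end{lemma}
\begin{proof}
Apply (\ref{eq:cartan}) with $r=2\eta$ to $f(\cdot,w)$. The point $y_1$ falls in the exceptional discs with probability at most $4\vartheta\eta/\ell$. When it does not, apply (\ref{eq:cartan}) to $f(y_1,\cdot)$, with $E$ replaced by $CE\log(2/\vartheta)$.
\end{proof}

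\section{The free energy for a general spectrum}\label{se:general}
We can now prove Theorem \ref{thm:main3}. The following lemma, proved in the Appendix, allows us to move the eigenvalues independently of each other.
\begin{lemma}\label{le:smooth}
Assume (C), and let $\xi$ be uniform on $[0,1]^N$ and independent of $W$. Then the densities of $\lambda$ and $\lambda+\delta\xi$ differ by at most $3\delta N^{C_0+2}$ in $L^1(\R^N)$.
\end{lemma}
Fix $q>0$ and put $\delta=N^{-C_0-q-3}$. At the cost of a probability $O(N^{-q-1})$, we may replace $\lambda$ by $\tilde{\lambda}=\lambda+\delta\xi$. As $\mu$ has a bounded density, $D(\tilde{\lambda})\leq D(\lambda)+1$.

Let $\beta\neq0$, the case $\beta=0$ being trivial. We condition on a value of $\lambda$ that satisfies the bounds in (B), and set $\kappa=N^{-c_0/2}$. The set $\Omega_{U+\kappa}$ is at distance at least $\kappa/L$ from $S$, so it contains no point $\beta\tilde{\lambda}_j$. Thus Proposition \ref{pro:est} applies to $\tilde{\lambda}$ at every level $c\in[U+\kappa,U+1]$, and we have $K\leq N\kappa$. Its first part, with $w_i=\beta\tilde{\lambda}_i$, gives the upper bound
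\begin{equation}\label{eq:upper}
\log|I(\beta\tilde{\lambda})|\leq N\Phi_{\mu}(\beta)+2N\kappa.
\end{equation}

For the lower bound, let $t_1=\beta x_1$ be the point of $S$ given by Lemma \ref{le:cases}. By (A), the density of $\mu$ on each side of $x_1$ is a convergent series in $|x-x_1|^{1/2}$, and it does not vanish identically on both sides. So $\mu([x_1-r,x_1+r])$ is at least a power of $r$ when $r$ is small. It follows from (B) that, for a small enough $c_1>0$ and any $\eta\geq N^{-c_1}$, two of the points $\beta\lambda_j$ lie in $B(t_1,\eta/2)$. We label them $1$ and $2$, condition on $\xi_3,\ldots,\xi_N$, and define $f$ by (\ref{eq:f}) with $\tilde{\lambda}$ in place of $\lambda$. We will check the hypotheses of Lemma \ref{le:cartan} in the two cases of Lemma \ref{le:cases}.

In the first case we take $\eta=N^{-c_1}$. After decreasing $c_1$, there is a point $w\in\Omega\cap B(t_1,\eta)$ with $h(w)=U+2\kappa$. On $B(t_1,12\eta)$ we have $h\leq c'$, where $c'=U+12L\eta\geq U+\kappa$. The first part of Proposition \ref{pro:est} at level $c'$ and the second part at level $U+\kappa$ give the hypotheses, with
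\begin{equation*}
M=\tfrac{N}{2}(c'-1)+K,\qquad E=O(N\eta).
\end{equation*}

In the second case we choose a bounded connected open set $\mathcal{O}\subset\C\setminus\overline{\Omega}$ that contains $t_1$ and the disc $Q=\{|s+\rho|\leq\rho/2\}$. We take $\eta$ to be a constant with $B(t_1,12\eta)\subset\mathcal{O}$, and $R$ so large that $B(0,R)$ contains $\mathcal{O}$ and the coordinate neighborhood. Put
\begin{equation*}
r=(2\kappa)^{1/k},\qquad c'=U+(3r)^k,\qquad M=\tfrac{N}{2}(c'-1)+K,\qquad g(y)=f(y,y).
\end{equation*}
A point of $\Omega$ in the disc $|s+\rho|\leq\rho+2r$ has $\re s\leq2r$ and $|\arg s|<\pi/4$, hence $|s|<3r$. So this disc does not meet $\Omega_{c'}$. By Proposition \ref{pro:est}, $\log|g|\leq M$ on this disc and $\log|f|\leq M$ on $\mathcal{O}^2$.

At the point $s=r$ we have $h=U+2\kappa$, so the second part of the proposition gives $\log|g|\geq M-O(N\kappa)$ there. Hadamard's three circles theorem, with center $s=-\rho$ and radii $\rho/2$, $\rho+r$ and $\rho+2r$, now yields
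\begin{equation*}
\max_Q\log|g|\geq M-O(N\kappa/r)\geq M-O(N\kappa^{1/2}).
\end{equation*}
We join $Q$ to $B(t_1,\eta)$ by a fixed finite chain of discs in $\mathcal{O}$ and apply the same theorem along the chain. This produces a point $w\in B(t_1,\eta)$ with $\log|g(w)|\geq M-O(N\kappa^{1/2})$. The hypotheses therefore hold with $E=O(N\kappa^{1/2})$.

In both cases $M\geq N\Phi_{\mu}(\beta)$ and $E=O(N^{1-c_2})$ for some $c_2>0$. We apply Lemma \ref{le:cartan} with $y_i=\beta\tilde{\lambda}_i$, $\ell=|\beta|\delta$ and $\vartheta=\delta N^{-q-1}$. With conditional probability $1-O(N^{-q-1})$, we obtain
\begin{equation}\label{eq:lower}
\log|I(\beta\tilde{\lambda})|\geq N\Phi_{\mu}(\beta)-CE\log^2N.
\end{equation}
Together with (\ref{eq:upper}), this proves the first statement of Theorem \ref{thm:main3}.

\subsection{The distribution of the zeros}
For $\varphi\in C_c^2(\C)$, the zeros are counted by
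\begin{equation}\label{eq:green}
\sum_k\varphi(\beta_k)=\frac{1}{2\pi}\int_{\C}\Delta\varphi(\beta)\log|Z_N(\beta)|\D^2\beta.
\end{equation}
We have $Z_N(0)=1$ and $\log|Z_N(\beta)|\leq N|\beta|\|W\|/2$. On the event that $\|W\|$ is bounded by a constant, (\ref{eq:cartan}) therefore gives, for each fixed $r$,
\begin{equation}\label{eq:L2}
\int_{B(0,r)}\big(\log|Z_N(\beta)|\big)^2\D^2\beta\leq CN^2.
\end{equation}
Let $v_N=N^{-1}\log|Z_N|$. Since $v_N(\beta)\to\Phi_{\mu}(\beta)$ in probability for each $\beta$, the function $\Phi_{\mu}$ is measurable, and by Fubini's theorem
\begin{equation*}
\mathbb{E}\int_{B(0,r)}\min(1,|v_N-\Phi_{\mu}|)\D^2\beta\longrightarrow0.
\end{equation*}
The bound (\ref{eq:L2}) provides uniform integrability, so $v_N\to\Phi_{\mu}$ in $L^1(B(0,r))$ in probability. By (\ref{eq:green}), $N^{-1}\sum_k\delta_{\beta_k}$ converges to $\frac{1}{2\pi}\Delta\Phi_{\mu}$ against $C_c^2$ test functions. As these measures are positive, the convergence extends to continuous test functions with compact support. This completes the proof of Theorem \ref{thm:main3}.

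\section{The semicircle law}
From now on $W$ is a Wigner matrix and $\mu$ is the semicircle law on $[-2,2]$. Then $G(s+1/s)=s$ for $0<|s|<1$, so (A) holds and $\|G\|=1$. We also have
\begin{equation}\label{eq:semi}
V(x)=\frac{x^2}{4}-\frac12\quad(|x|\leq2),\qquad\int\log(1-sx+s^2)\D\mu(x)=\frac{s^2}{2}\quad(|s|<1).
\end{equation}
We need two results from \cite{EYY}. Define $\gamma_j$ by $\mu([\gamma_j,2])=j/N$. By eigenvalue rigidity, for all $\epsilon,q>0$ and large $N$, the bounds
\begin{equation}\label{eq:rigid}
D(\lambda)\leq N^{\epsilon},\qquad\max_j|\lambda_j-\gamma_j|\leq N^{-2/3+\epsilon}
\end{equation}
hold with probability at least $1-N^{-q}$. By edge universality, $N^{2/3}(\lambda_1-2,\lambda_2-2)$ has the same limit law as for the GOE, under which the two coordinates are almost surely distinct. In particular,
\begin{equation}\label{eq:gap}
\mathbb{P}(\lambda_1-\lambda_2\geq N^{-3/4})\longrightarrow1.
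\end{equation}
Assumption (B) follows from (\ref{eq:rigid}). If $W$ is smooth, its density is a product of entry densities and (C) holds.

Let us compute $\Phi_{\mu}$. For $|\beta|\geq1$ we use (\ref{eq:legendre}) and (\ref{eq:semi}). The maximum is attained at $x=2\re\beta$ if $|\re\beta|\leq1$ and at an end point otherwise, and we obtain (\ref{eq:Phi}).

For $0<|\beta|<1$ we put $t=\tau+\beta^2/\tau$, which maps $|\tau|>|\beta|$ onto the complement of $S$. By (\ref{eq:semi}), $h(t)=\re\phi(\tau)$, where
\begin{equation*}
\phi(\tau)=\tau-\log\tau+\frac{\beta^2}{2}-\frac{\beta^2}{2}\Big(1-\frac{1}{\tau}\Big)^2,\qquad\phi'(\tau)=\Big(1-\frac1\tau\Big)\Big(1-\frac{\beta^2}{\tau^2}\Big).
\end{equation*}
The ray $\tau\in[|\beta|,\infty)$ corresponds to a path from $S$ to infinity, and on it $\re\phi$ is smallest at $\tau=1$. On the other hand, every such path crosses the image of the unit circle, where
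\begin{equation}\label{eq:circle}
\re\phi(e^{i\theta})-\re\phi(1)\leq-(1-|\beta|^2)(1-\cos\theta).
\end{equation}
Hence $U=\re\phi(1)=1+\frac12\re(\beta^2)$, which again gives (\ref{eq:Phi}).

The second expression in (\ref{eq:Phi}) exceeds the first by $\frac14(|\beta|^2-1-\log|\beta|^2)$ and the third by $\frac12(|\re\beta|-1)^2$. So $\Phi$ is continuously differentiable, and $\Delta\Phi$ has no mass on the phase boundaries. As $\Delta\Phi=1$ in $\mathcal{F}$ and $\Delta\Phi=0$ in the other two phases, Theorem \ref{thm:main1} follows from Theorem \ref{thm:main3}.

\subsection{The zeros at small scales}
We now prove the first part of Theorem \ref{thm:main2} by repeating the argument of Section \ref{se:general} with better parameters. All constants are uniform for $\beta$ in a compact subset of $\mathcal{F}$. We condition on $\lambda$ satisfying (\ref{eq:rigid}) with a small $\epsilon$, and pass to $\tilde{\lambda}$ as before.

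Let $t_1=2\beta\re\beta$, so that $U=h(t_1)=\max_Sh$. At the end points of $S$, $h$ is smaller than $U$ by a fixed amount. Hence $h(\beta\tilde{\lambda}_j)\leq U$ for all $j$, and Proposition \ref{pro:est} applies at every level $c\in[U,U+1]$, with $K=O(N^{\epsilon}\log N)$. In particular $\log|I(\beta\tilde{\lambda})|\leq N\Phi(\beta)+K$.

Take $\eta=N^{-1+3\epsilon}$. The density of $\mu$ is bounded below near $2\re\beta$, so two of the points $\beta\lambda_j$ lie in $B(t_1,\eta/2)$. By (\ref{eq:ascent}), the point
\begin{equation*}
w=t_1+\frac{K}{N(1-|\beta|^{-1})}\in B(t_1,\eta)
\end{equation*}
belongs to $\Omega$ and satisfies $h(w)\geq U+K/N$. We use the first part of Proposition \ref{pro:est} at level $U+12L\eta$ and the second part at level $U$. They give the hypotheses of Lemma \ref{le:cartan} with $M\geq N\Phi(\beta)$ and $E=O(N^{3\epsilon})$. Thus (\ref{eq:lower}) holds with an error $O(N^{3\epsilon}\log^2N)$. As $\epsilon$ and $q$ are arbitrary, this proves (\ref{eq:sharp}).

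Next let $\varphi_N(\beta)=\varphi(N^{\sigma}(\beta-\beta_0))$. For large $N$ it is supported in a fixed closed disc in $\mathcal{F}$. By (\ref{eq:green}), the difference in (\ref{eq:local}) equals
\begin{equation*}
\frac{1}{2\pi}\int_{\C}\Delta\varphi_N\left(\log|Z_N|-N\Phi\right)\D^2\beta.
\end{equation*}
Since $\|\Delta\varphi_N\|_{L^1}$ is bounded, the set where $|\log|Z_N|-N\Phi|\leq N^{\epsilon/2}$ contributes $O(N^{\epsilon/2})$. By (\ref{eq:sharp}), Fubini's theorem and Markov's inequality, the rest of the disc has area at most $N^{-6}$ with probability at least $1-N^{-q-1}$. By (\ref{eq:L2}) and the Cauchy--Schwarz inequality, it then contributes $O(N^{2\sigma+1-3})$. This proves (\ref{eq:local}).

\subsection{The zero-free regions}
The second part of Theorem \ref{thm:main2} is a consequence of the following asymptotic formulae, whose right hand sides do not vanish. The case $\re\beta<-1$ is obtained by changing $W$ to $-W$.
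\begin{proposition}
Let $X_N(s)=\sum_j\log(1-s\lambda_j+s^2)-Ns^2/2$. Then
\begin{align}
Z_N(\beta)&=\sqrt{1-\beta^2}\,\exp\Big(\frac{N\beta^2}{4}-\frac{X_N(\beta)}{2}\Big)(1+o(1)),&&|\beta|<1,\label{eq:high}\\
Z_N(\beta)&=\frac{\sqrt2\,\beta^{1-\frac{N}{2}}}{\sqrt{\beta-1}}\,e^{\frac{N}{2}(\beta\lambda_1-1)}\prod_{j=2}^N(\lambda_1-\lambda_j)^{-\frac12}(1+o(1)),&&\re\beta>1,\label{eq:low}
\end{align}
where the error terms tend to zero in probability, uniformly on compact sets.
\end{proposition}
\begin{proof}
We work on the event that (\ref{eq:rigid}) holds with $\epsilon=1/20$ and that $\lambda_1-\lambda_2\geq N^{-3/4}$.

Let $|\beta|\leq r<1$. By (\ref{eq:semi}) and (\ref{eq:rigid}), $X_N$ is analytic and $O(N^{\epsilon})$ on a disc of radius slightly larger than $r$. The substitution $t=\tau+\beta^2/\tau$ in (\ref{eq:contour}) gives
\begin{equation*}
Z_N(\beta)=\frac{C_N}{2\pi i}\int\exp\Big(\frac{N}{2}\phi(\tau)-\frac12X_N(\beta/\tau)\Big)\Big(1-\frac{\beta^2}{\tau^2}\Big)\D\tau,
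\end{equation*}
and we may take the contour to be the unit circle together with the two sides of $(-\infty,-1]$. For $\tau=-y\leq-1$ we have $\re\phi(\tau)-\re\phi(1)\leq-y-1+2r^2$. This and (\ref{eq:circle}) show that only the arc $\tau=e^{i\theta}$, $|\theta|\leq N^{-2/5}$, contributes to leading order. On this arc $X_N(\beta/\tau)=X_N(\beta)+o(1)$ and
\begin{equation*}
N\phi(\tau)=N\Big(1+\frac{\beta^2}{2}\Big)-\frac{N}{2}(1-\beta^2)\theta^2+o(1).
\end{equation*}
Evaluating the Gaussian integral gives (\ref{eq:high}).

Now let $\beta$ lie in a compact subset of $\{\re\beta>1\}$, and put $d_j=\lambda_1-\lambda_j$. Choose $\alpha>0$ so small that $\re(\beta e^{\pm i(\pi-\alpha)})\leq-1-\alpha$ on this set. Let $\Lambda$ be the contour formed by the two rays $\arg v=\pm(\pi-\alpha)$, oriented upwards. Substituting $t=\beta(\lambda_1+v)$ in (\ref{eq:contour}) for $\beta>0$, and continuing analytically in $\beta$, we find
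\begin{equation}\label{eq:wedge}
Z_N(\beta)=C_N\beta^{1-\frac{N}{2}}e^{\frac{N\beta\lambda_1}{2}}\prod_{j=2}^Nd_j^{-\frac12}\cdot\frac{1}{2\pi i}\int_{\Lambda}e^{\frac{N}{2}\phi_N(v)}v^{-\frac12}\D v,
\end{equation}
where
\begin{equation*}
\phi_N(0)=0,\qquad\phi_N'(v)=\beta-\frac{1}{N}\sum_{j=2}^N\frac{1}{v+d_j}.
\end{equation*}
On $\Lambda$ we have $|v+d|\geq d\sin\alpha$ for $d\geq0$. The indices $2\leq j\leq N^{1/10}$ contribute $O(N^{-3/20})$ to $N^{-1}\sum_jd_j^{-1}$. For larger $j$, (\ref{eq:rigid}) gives $d_j\geq C^{-1}(j/N)^{2/3}$. Hence the terms with $d_j\leq\rho$ contribute $O(\sqrt{\rho})+o(1)$ to $\phi_N'$, for every $\rho>0$. On $d\geq\rho$ the functions $d\mapsto(v+d)^{-1}$, $v\in\Lambda$, are uniformly bounded and Lipschitz. Letting $N\to\infty$ and then $\rho\to0$, we conclude that
\begin{equation*}
\phi_N'(v)=\beta-G(2+v)+o(1)\quad\text{uniformly on }\Lambda.
\end{equation*}
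Since $|G|\leq1$ and $G(2)=1$, it follows that $\re\phi_N(v)\leq-\alpha|v|/2$ on $\Lambda$ and that $N\phi_N(v/N)\to(\beta-1)v$. By dominated convergence and the analytic continuation of (\ref{eq:hankel}), the last factor in (\ref{eq:wedge}) is
\begin{equation*}
\left(\pi N(\beta-1)/2\right)^{-\frac12}(1+o(1)).
\end{equation*}
This proves (\ref{eq:low}).
\end{proof}

\section*{Appendix: A proof of Lemma \ref{le:smooth} using the Weyl integration formula}
Let $P$ be the density of $W$, with gradients taken in the Hilbert--Schmidt metric. A density of bounded variation can be approximated in $L^1$ by smooth densities of compact support whose total variations converge. We may therefore assume that $P$ is smooth with compact support. By the Weyl integration formula, the ordered eigenvalues have the density
\begin{equation*}
p(\lambda)=c_NJ(\lambda)\int_{O(N)}P\big(O\,\mathrm{diag}(\lambda)\,O^T\big)\D O,\qquad J(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j),
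\end{equation*}
for $\lambda_1>\ldots>\lambda_N$, and $p=0$ elsewhere. This is a Lipschitz function of compact support on $\R^N$. We have
\begin{equation*}
\p_jp=p\,\p_j\log J+r_j,\qquad\|r_j\|_{L^1}\leq\|\nabla P\|_{L^1},
\end{equation*}
where $r_j$ is the term in which the derivative falls on $P$. The bound holds because this is a derivative in the direction of a rank 1 projection, which has norm one.

The identity $\sum_jj\int\p_jp\,\D\lambda=0$ now gives
\begin{equation*}
\int p(\lambda)\sum_{i<j}\frac{j-i}{\lambda_i-\lambda_j}\D\lambda=\sum_jj\int r_j\D\lambda\leq N^2\|\nabla P\|_{L^1}.
\end{equation*}
As $\sum_j|\p_j\log J|\leq2\sum_{i<j}(\lambda_i-\lambda_j)^{-1}$, we obtain $\sum_j\|\p_jp\|_{L^1}\leq3N^2\|\nabla P\|_{L^1}$. Hence for every $\xi\in[0,1]^N$,
\begin{equation*}
\|p(\cdot-\delta\xi)-p\|_{L^1}\leq3\delta N^2\|\nabla P\|_{L^1}.
\end{equation*}
Averaging over $\xi$ proves the lemma.

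\end{document}
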